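\documentclass[leqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}

\def\C{{\mathbf C}}
\def\R{{\mathbf R}}
\def\N{{\mathbf N}}
\def\Sch{{\mathcal S}}
\def\Pc{{\mathcal P}}
\def\Tc{{\mathcal T}}
\def\Uc{{\mathcal U}}
\def\Nc{{\mathcal N}}
\def\O{{\mathcal O}}
\def\eps{\varepsilon}
\def\d{\partial}
\def\l{\lambda}
\def\e{{\rm e}}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\<{\langle}
\def\>{\rangle}
\def\app{\psi^\eps_{\rm app}}

\numberwithin{equation}{section}

\begin{document}

\title[The nonlinear adiabatic theorem for coherent states]{A Short Proof of the Nonlinear Adiabatic Theorem for Coherent States}
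\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carles and Fermanian-Kammerer proved that for a one-dimensional cubic Schr\"odinger system in the critical semi-classical scaling, a coherent state polarized along an eigenvector of the potential keeps this form up to times of order $\log\log(1/\eps)$. We give a short proof of their theorem. A time-independent eigenvector and one explicit correction term replace the moving frame, the auxiliary Schr\"odinger equations and the averaging lemma of the original argument. The proof provides a rate of convergence, and reaches times of order $\log(1/\eps)$.
\end{abstract}
\maketitle

\section{Introduction}

This note concerns the behavior, as $\eps\to0$, of the $\C^N$-valued solution to
\begin{equation}\label{eq:NLS}
\left\{
\begin{aligned}
i\eps\d_t\psi^\eps+\frac{\eps^2}{2}\d_x^2\psi^\eps
&=V(x)\psi^\eps+\Lambda\eps^{3/2}|\psi^\eps|^2\psi^\eps,\quad (t,x)\in\R\times\R,\\
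\psi^\eps_{\mid t=0}&=\psi_0^\eps.
\end{aligned}
\right.
\end{equation}
Here $\Lambda\in\R$, and $|\cdot|$ is the Hermitian norm. The framework is that of R.~Carles and C.~Fermanian-Kammerer \cite{CF}. As there, a smooth function is called \emph{at most quadratic} when each of its derivatives of order two or more is bounded.

\begin{assumption}\label{hyp}
$(1)$ The potential is a sum $V=D+W$ of smooth Hermitian matrices, where $D$ is diagonal and at most quadratic, while $W$ and all its derivatives are bounded.\\
$(2)$ The spectrum of $V(x)$ is $\{\l_1(x),\dots,\l_P(x)\}$, the functions $\l_j$ are at most quadratic, and for some $c_0>0$ and $n_0\ge0$,
\begin{equation}\label{eq:gap}
|\l_j(x)-\l_k(x)|\ge c_0\<x\>^{-n_0},\qquad x\in\R,\quad j\ne k.
\end{equation}
\end{assumption}

The eigenvalues are listed in any order, and may be multiple. We write $\Pi_j(x)$ for the spectral projectors, and set $\l=\l_1$, $\Pi=\Pi_1$. Let $\Sigma^k=\{f\in H^k(\R):x^kf\in L^2(\R)\}$. Errors are measured in $\Sigma=\Sigma^1$, with the norm
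$$
\|f\|_{\Sigma_\eps}^2=\|f\|_{L^2}^2+\|xf\|_{L^2}^2+\|\eps\d_xf\|_{L^2}^2 .
$$
The initial data are
\begin{equation}\label{eq:data}
\psi_0^\eps(x)=\eps^{-1/4}a\Big(\frac{x-x_0}{\sqrt\eps}\Big)\e^{i\xi_0(x-x_0)/\eps}\chi(x)+r_0^\eps(x),
\qquad \|r_0^\eps\|_{\Sigma_\eps}=\O(\eps^\kappa),
\end{equation}
where $\kappa>1/4$, $a\in\Sch(\R;\C)$, and $\chi\in C^\infty(\R;\C^N)$ satisfies
\begin{equation}\label{eq:chi}
V\chi=\l\chi,\qquad|\chi|=1,\qquad \chi'\text{ is polynomially bounded}.
\end{equation}
The last condition is implicit in \cite{CF} and cannot be dropped; see Remark~\ref{rem:chi}.

\subsection{The ansatz}

The center $(q,p)$ and the action $S$ of the wave packet solve
$$
\dot q=p,\quad \dot p=-\l'(q),\quad \dot S=\frac{p^2}{2}-\l(q)\quad;\quad (q,p,S)_{\mid t=0}=(x_0,\xi_0,0).
$$
As $\l'$ is Lipschitz, they are globally defined, and
\begin{equation}\label{eq:traj}
|q(t)|+|p(t)|+|\dot p(t)|\le C\e^{C|t|}.
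\end{equation}
The envelope solves a scalar equation in which $\eps$ does not appear:
\begin{equation}\label{eq:u}
i\d_tu+\frac12\d_y^2u=\frac12\l''(q(t))y^2u+\Lambda|u|^2u\quad;\quad u_{\mid t=0}=a .
\end{equation}

\begin{proposition}[See \cite{Ca}]\label{prop:u}
Equation \eqref{eq:u} has a unique solution $u\in C^1(\R;\Sch(\R))$. For all $k,\ell\in\N$, there is $C>0$ such that
\begin{equation}\label{eq:udecay}
|\d_y^\ell u(t,y)|\le C\e^{C|t|}\<y\>^{-k},\qquad t,y\in\R .
\end{equation}
There is also $C>0$ such that
\begin{equation}\label{eq:uint}
\int_{-t}^t\|u(s)\|_{L^\infty}^2\,ds\le C(1+t),\qquad t\ge0 .
\end{equation}
\end{proposition}

Estimate \eqref{eq:udecay} is due to Carles \cite{Ca}, and is an input of \cite{CF} as well. Estimate \eqref{eq:uint} is a standard bound of Strichartz type, which we need only to go beyond the time scale of \cite{CF}. Both are proved in Appendix~\ref{sec:app} for completeness. The scalar wave packet is
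\begin{equation}\label{eq:phi}
\varphi^\eps(t,x)=\eps^{-1/4}u(t,y)\,\e^{i(S(t)+p(t)(x-q(t)))/\eps},\qquad y=\frac{x-q(t)}{\sqrt\eps}.
\end{equation}
Its polarization $\chi^1(t,x)$ is defined by parallel transport, as in \cite{Hag94} and \cite[Proposition~1.8]{CF}:
\begin{equation}\label{eq:transport}
\Pi\chi^1=\chi^1,\quad \Pi\big(\d_t+p(t)\d_x\big)\chi^1=0\quad;\quad \chi^1_{\mid t=0}=\chi .
\end{equation}
Lemma~\ref{lem:vector} below gives the unique solution to this problem.

\subsection{The result}

\begin{theorem}\label{theo:main}
Suppose that Assumption~\ref{hyp}, \eqref{eq:data} and \eqref{eq:chi} hold, and set $\nu=\min(\kappa,1/2)$. There are $c,C,\eps_0>0$ such that for $0<\eps\le\eps_0$, \eqref{eq:NLS} has a unique solution $\psi^\eps\in C(I^\eps;\Sigma)$ on $I^\eps=\{|t|\le c\log(1/\eps)\}$, and $w^\eps=\psi^\eps-\varphi^\eps\chi^1$ satisfies
\begin{equation}\label{eq:main}
\|w^\eps(t)\|_{\Sigma_\eps}\le C\eps^\nu\e^{C|t|},\qquad t\in I^\eps .
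\end{equation}
In particular, if $c$ is small enough,
$$
\sup_{|t|\le c\log\frac1\eps}\big(\|w^\eps(t)\|_{L^2}+\|xw^\eps(t)\|_{L^2}+\|\eps\d_xw^\eps(t)\|_{L^2}\big)\mathop{\longrightarrow}\limits_{\eps\to0}0 .
$$
\end{theorem}

The adiabatic theorem \cite[Theorem~1.9]{CF} is this convergence on the smaller interval $|t|\le C\log\log(1/\eps)$. (There, $\psi^\eps$ is defined as the unique solution in $C_tL^2_x\cap L^8_{t,\rm loc}L^4_x$. This class contains $C_t\Sigma$, so the two solutions agree.) Logarithmic times were reached in \cite{CFscalar} for scalar potentials, and in \cite[Remark~1.10]{CF} for weakly coupled potentials $D+\eps W$. We are not aware of an earlier proof of them under Assumption~\ref{hyp}. For related results on $L^2$-supercritical systems and on avoided crossings, see L.~Hari \cite{Hari1,Hari2}. We do not discuss the superposition of two wave packets, which is also studied in \cite{CF}.

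\begin{remark}\label{rem:chi}
The theorem of \cite{CF} is stated for a field $\chi^1$ obeying the bounds of \cite[Proposition~1.8]{CF}. At $t=0$ they read $|\chi^{(k)}(x)|\le C_k\<x\>^{k(1+n_0)}$, which is more than \eqref{eq:chi} requires. With no growth condition, the statement is false. Take $N=1$, $V=0$, $\Lambda=0$, $x_0=\xi_0=0$, $r_0^\eps=0$, $a(y)=\e^{-y^2}$ and $\chi(x)=\exp(i\e^{x^4})$, so that $\chi^1=\chi$. For fixed $\eps$ and $t\neq0$, the free Schr\"odinger kernel gives $\d_x\psi^\eps=\O(\<x\>)$, whereas $|\d_x(\varphi^\eps\chi)|$ grows faster than any power of $|x|$. Thus $\d_xw^\eps(t)\notin L^2$.
\end{remark}

\subsection{Strategy of the proof}

Inserting $\varphi^\eps\chi^1$ into \eqref{eq:NLS} leaves a remainder of size $\eps$, which is too large because of the factor $\eps$ in front of $\d_t$. In \cite{CF}, it is removed by solving an inhomogeneous Schr\"odinger equation for each of the other modes. Bounding these solutions takes an averaging lemma for pairs of propagators, in weighted Sobolev spaces of high order, together with inductive estimates on a time-dependent basis and on the projectors \cite[Sections~2--3, Appendices~B--C]{CF}.

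We avoid these steps. On the line, parallel transport does not depend on the path. Hence, near the wave packet, $\chi^1$ differs by $\O(\sqrt\eps)$ from a \emph{time-independent} eigenvector $\zeta(x)$ with $\Pi\zeta'=0$. This relation allows us to solve the linear system $(V-\l)g=\zeta'$ at each point $x$, and we set
\begin{equation}\label{eq:app}
\app=\varphi^\eps A^\eps,\qquad A^\eps(t,x)=\zeta(x)+i\eps p(t)g(x).
\end{equation}
The Leibniz rule shows that $\app$ leaves a remainder of size $\eps^{3/2}$, and Gronwall's lemma ends the proof.

The tools are classical. The transport matrix of Section~\ref{sec:vector} and the use of the reduced resolvent go back to T.~Kato \cite{Kato}. Correctors obtained by inverting $V-\l$ are standard in the linear Born--Oppenheimer expansions of G.~Hagedorn and A.~Joye \cite{Hag86,HJ}. R.~Carles and C.~Sparber \cite{CS} use a hierarchy of such correctors for nonlinear wave packets in a periodic potential, on bounded time intervals and for well-prepared data. A time-independent eigenvector is used in \cite{Hari2} for an explicit $2\times2$ potential. The continuity argument of Section~\ref{sec:consistency} follows \cite[Section~4]{CF}, and the idea of gaining a logarithm from a space-time bound on $u$ comes from \cite{CFscalar}. The point of this note is that the single formula \eqref{eq:app} suffices for the whole theorem, and that logarithmic times require no dispersive estimate for the matrix propagator.

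\begin{notation}
We take $0<\eps\le1$ and $t\ge0$; negative times are treated in the same way. Constants $C$, and those implied by $\lesssim$, may change from line to line, but do not depend on $\eps$, $t$ or $x$. The variable $y$ is related to $x$ as in \eqref{eq:phi}.
\end{notation}

\section{A time-independent eigenvector}\label{sec:vector}

Let $\Pc$ be the class of smooth functions of $x$ (with scalar, vector or matrix values) whose derivatives of every order $k\ge0$ are polynomially bounded. It is stable under sums, products and differentiation.

\begin{lemma}\label{lem:vector}
There are a unitary matrix $R\in\Pc$, with $R(x_0)={\rm Id}$, and a vector $g\in\Pc$, such that $\zeta(x)=R(x)\chi(x_0)$ satisfies
\begin{equation}\label{eq:zeta}
|\zeta|=1,\qquad (V-\l)\zeta=0,\qquad (V-\l)g=\zeta',\qquad g\perp\zeta,
\end{equation}
and such that the unique smooth solution to \eqref{eq:transport} is
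\begin{equation}\label{eq:chi1}
\chi^1(t,x)=R(x)\,b\big(x_0+x-q(t)\big),\qquad\text{where } b=R^*\chi .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:gap} and the quotient rule, $(\l_j-\l_k)^{-1}\in\Pc$ for $j\ne k$. Lagrange's interpolation formula then gives
$$
\Pi_j=\prod_{k\ne j}\frac{V-\l_k}{\l_j-\l_k}\in\Pc .
$$
Define $R$ by the linear differential equation
$$
R'=KR,\quad R(x_0)={\rm Id},\qquad\text{where } K=\Pi'\Pi-\Pi\Pi'\in\Pc .
$$
Since $K^*=-K$, $R$ is unitary. Each derivative of $R$ is an element of $\Pc$ times $R$, so $R\in\Pc$. From $\Pi^2=\Pi$ we get $\Pi'=\Pi'\Pi+\Pi\Pi'$ and $\Pi\Pi'\Pi=0$, hence
$$
[K,\Pi]=\Pi',\qquad \Pi K\Pi=0 .
$$
The first identity gives $(R^*\Pi R)'=R^*(\Pi'-[K,\Pi])R=0$. Thus $R(x)$ maps $E=\operatorname{Ran}\Pi(x_0)$ onto $\operatorname{Ran}\Pi(x)$, and in particular $\Pi\zeta=\zeta$. The second identity gives $\Pi\zeta'=\Pi K\Pi\zeta=0$. Therefore \eqref{eq:zeta} holds with
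$$
g=\sum_{j\ge2}\frac{\Pi_j\zeta'}{\l_j-\l}\in\Pc .
$$
Finally, $\Pi\chi^1=\chi^1$ means that $\chi^1=Rh$ with $h(t,x)\in E$. Using $\Pi K\Pi=0$ again, we find $\Pi(\d_t+p\d_x)(Rh)=R(\d_t+p\d_x)h$. So \eqref{eq:transport} is equivalent to $(\d_t+p\d_x)h=0$ with $h_{\mid t=0}=b$, that is, to \eqref{eq:chi1}.
\end{proof}

\section{The correction term}\label{sec:corr}

Let $\widetilde\varphi^\eps$ be given by \eqref{eq:phi} with $\d_yu$ in place of $u$, and let $\Tc(t,x)$ be the Taylor polynomial of order two of $\l$ at the point $q(t)$. Differentiating \eqref{eq:phi}, and using the equations for $q$, $p$, $S$ and $u$, we have
\begin{equation}\label{eq:phieq}
\begin{aligned}
\eps\d_x\varphi^\eps&=ip\,\varphi^\eps+\sqrt\eps\,\widetilde\varphi^\eps,\\
i\eps\d_t\varphi^\eps+\frac{\eps^2}{2}\d_x^2\varphi^\eps&=\Tc\varphi^\eps+\Lambda\eps^{3/2}|\varphi^\eps|^2\varphi^\eps .
\end{aligned}
\end{equation}
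Each error term below is the product of $\varphi^\eps$ or $\widetilde\varphi^\eps$ by a factor of the following kind.

\begin{definition}
A function $B^\eps(t,x)$ is \emph{moderate} if $|B^\eps|+|\eps\d_xB^\eps|\lesssim\e^{Ct}\<y\>^m$ for some $m$.
\end{definition}

Sums and products of moderate functions are moderate. By \eqref{eq:traj}, $p$ and $\dot p$ are moderate, and so is every element of $\Pc$, since $\<x\>\lesssim\e^{Ct}\<y\>$. If $B^\eps$ is moderate and $f^\eps$ stands for $B^\eps\varphi^\eps$ or $B^\eps\widetilde\varphi^\eps$, then \eqref{eq:traj} and \eqref{eq:udecay} give
$$
\<x\>|f^\eps|+|\eps\d_xf^\eps|\lesssim\eps^{-1/4}\e^{Ct}\<y\>^{-1}.
$$
As $dx=\sqrt\eps\,dy$, it follows that
\begin{equation}\label{eq:moderate}
\|f^\eps\|_{\Sigma_\eps}+\eps^{1/4}\|f^\eps\|_{L^\infty}+\eps^{1/4}\|\eps\d_xf^\eps\|_{L^\infty}\lesssim\e^{Ct}.
\end{equation}

\begin{proposition}\label{prop:app}
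The function $\app\in C^1(\R;\Sch)$ defined in \eqref{eq:app} satisfies
\begin{gather}
\|\app-\varphi^\eps\chi^1\|_{\Sigma_\eps}\lesssim\sqrt\eps\,\e^{Ct},\label{eq:close}\\
\eps^{1/4}\|\app\|_{L^\infty}\le\|u(t)\|_{L^\infty}+C\eps\e^{Ct},\qquad
\eps^{1/4}\|\eps\d_x\app\|_{L^\infty}\lesssim\e^{Ct},\label{eq:sup}
\end{gather}
and, for some $L^\eps$ with $\|L^\eps(t)\|_{\Sigma_\eps}\lesssim\e^{Ct}$,
\begin{equation}\label{eq:residual}
\Big(i\eps\d_t+\frac{\eps^2}{2}\d_x^2-V\Big)\app-\Lambda\eps^{3/2}|\app|^2\app=\eps^{3/2}L^\eps .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:chi1},
$$
\frac{\chi^1-A^\eps}{\sqrt\eps}=R(x)\,\frac{b(x_0+\sqrt\eps y)-b(x_0)}{\sqrt\eps}-i\sqrt\eps\,pg .
$$
This function is moderate, because $b'$ is polynomially bounded by \eqref{eq:chi}. So \eqref{eq:close} follows from \eqref{eq:moderate}. So does \eqref{eq:sup}, since $|\zeta|=1$, and $pg$ and $A^\eps$ are moderate.

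By the Leibniz rule and \eqref{eq:phieq}, the left-hand side of \eqref{eq:residual} equals
\begin{align*}
&\big[i\eps(\d_t+p\d_x)A^\eps-(V-\l)A^\eps\big]\varphi^\eps
+\eps^{3/2}(\d_xA^\eps)\widetilde\varphi^\eps+\frac{\eps^2}{2}(\d_x^2A^\eps)\varphi^\eps\\
&\qquad+(\Tc-\l)A^\eps\varphi^\eps+\Lambda\eps|u(t,y)|^2\big(1-|A^\eps|^2\big)A^\eps\varphi^\eps .
\end{align*}
In the bracket, the two terms of order $\eps$ are $i\eps p\zeta'$ and $-i\eps p(V-\l)g$. They cancel by \eqref{eq:zeta}, which yields
$$
i\eps(\d_t+p\d_x)A^\eps-(V-\l)A^\eps=-\eps^2(\dot pg+p^2g'),\qquad 1-|A^\eps|^2=-\eps^2p^2|g|^2 .
$$
Since $\l'''$ is bounded, $|\Tc-\l|\lesssim\eps^{3/2}|y|^3$ and $|\d_x(\Tc-\l)|\lesssim\eps y^2$, so $\eps^{-3/2}(\Tc-\l)$ is moderate. The functions $\d_xA^\eps$, $\d_x^2A^\eps$ and $|u(t,y)|^2$ are moderate too. Each of the five terms is thus $\eps^{3/2}$ times a moderate multiple of $\varphi^\eps$ or $\widetilde\varphi^\eps$, and \eqref{eq:moderate} gives the bound on $L^\eps$.
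\end{proof}

\section{Consistency}\label{sec:consistency}

This section proves Theorem~\ref{theo:main}. Let $H^\eps=-\frac{\eps^2}{2}\d_x^2+V$. For fixed $\eps$, this operator is essentially self-adjoint on $\Sch$, and the unitary group $U^\eps(t)=\e^{-itH^\eps/\eps}$ is strongly continuous on every $\Sigma^k$. Indeed, this is classical for scalar, at most quadratic potentials \cite{Fujiwara,Yajima}, and $W$ is a bounded perturbation on $\Sigma^k$. For $f\in\Sch$ and $v=U^\eps(t)f$, we may therefore compute
$$
(i\eps\d_t-H^\eps)(xv)=\eps^2\d_xv,\qquad (i\eps\d_t-H^\eps)(\eps\d_xv)=\eps V'v .
$$
As $|V'(x)|\lesssim\<x\>$, we get $\frac{d}{dt}\|v\|_{\Sigma_\eps}^2\le2C_0\|v\|_{\Sigma_\eps}^2$ with $C_0$ independent of $\eps$. By density,
\begin{equation}\label{eq:U}
\|U^\eps(t)f\|_{\Sigma_\eps}\le\e^{C_0t}\|f\|_{\Sigma_\eps},\qquad f\in\Sigma .
\end{equation}
We also have
\begin{equation}\label{eq:GN}
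\|f\|_{L^\infty}^2\le2\|f\|_{L^2}\|\d_xf\|_{L^2}\le\eps^{-1}\|f\|_{\Sigma_\eps}^2 .
\end{equation}
In particular, $F(f)=|f|^2f$ is Lipschitz on bounded subsets of $\Sigma$. Picard iteration gives a unique maximal solution $\psi^\eps\in C([0,T^\eps);\Sigma)$ to \eqref{eq:NLS}, which is unbounded in $\Sigma$ if $T^\eps<\infty$.

Set $\theta^\eps=\psi^\eps-\app$ and $\Nc^\eps=F(\app+\theta^\eps)-F(\app)$. By \eqref{eq:residual},
\begin{equation}\label{eq:duhamel}
\theta^\eps(t)=U^\eps(t)\theta^\eps(0)-i\sqrt\eps\int_0^tU^\eps(t-s)\big(\Lambda\Nc^\eps-L^\eps\big)(s)\,ds,
\end{equation}
and $\|\theta^\eps(0)\|_{\Sigma_\eps}\lesssim\eps^\nu$ by \eqref{eq:data} and \eqref{eq:close}. Since $F$ is cubic, we have pointwise
\begin{align*}
|\Nc^\eps|&\lesssim\big(|\app|^2+|\theta^\eps|^2\big)|\theta^\eps|,\\
|\eps\d_x\Nc^\eps|&\lesssim\big(|\app|^2+|\theta^\eps|^2\big)|\eps\d_x\theta^\eps|
+\big(|\app|+|\theta^\eps|\big)|\eps\d_x\app|\,|\theta^\eps| .
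\end{align*}

Fix $c_1>0$ so small that the term $C\eps\e^{Ct}$ in \eqref{eq:sup} is uniformly bounded for $t\le c_1\log(1/\eps)$. Consider a time $T<T^\eps$, $T\le c_1\log(1/\eps)$, such that
\begin{equation}\label{eq:boot}
\|\theta^\eps(t)\|_{\Sigma_\eps}\le\eps^{1/4}\quad\text{for }0\le t\le T .
\end{equation}
Let $M(t)=1+\|u(t)\|_{L^\infty}^2$. On $[0,T]$, \eqref{eq:sup} and \eqref{eq:GN} give
$$
\sqrt\eps\big(\|\app\|_{L^\infty}^2+\|\theta^\eps\|_{L^\infty}^2\big)\lesssim M(t)\lesssim\e^{Ct}.
$$
With the second estimate in \eqref{eq:sup}, we deduce
\begin{equation}\label{eq:NL}
\begin{aligned}
\sqrt\eps\|\Nc^\eps\|_{L^2}&\lesssim M(t)\|\theta^\eps\|_{L^2},\\
\sqrt\eps\|\Nc^\eps\|_{\Sigma_\eps}&\lesssim M(t)\|\theta^\eps\|_{\Sigma_\eps}+\e^{Ct}\|\theta^\eps\|_{L^2}.
\end{aligned}
\end{equation}
For a continuous function $n\ge0$ on $[0,T]$, Gronwall's lemma and \eqref{eq:uint} show that
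\begin{equation}\label{eq:gronwall}
n(t)\lesssim\eps^\nu\e^{Ct}+\int_0^tM(s)n(s)\,ds\quad\Longrightarrow\quad n(t)\lesssim\eps^\nu\e^{C't}.
\end{equation}
We use this twice. By \eqref{eq:duhamel} and the first line of \eqref{eq:NL}, it applies to $n(t)=\|\theta^\eps(t)\|_{L^2}$. The last term of \eqref{eq:NL} is then $\O(\eps^\nu\e^{Ct})$. Hence, by \eqref{eq:U}, \eqref{eq:duhamel} and the second line of \eqref{eq:NL}, it also applies to $n(t)=\e^{-C_0t}\|\theta^\eps(t)\|_{\Sigma_\eps}$. We obtain
\begin{equation}\label{eq:final}
\|\theta^\eps(t)\|_{\Sigma_\eps}\le C_1\eps^\nu\e^{C_1t},\qquad 0\le t\le T,
\end{equation}
with $C_1$ independent of $\eps$ and $T$.

Since $\nu>1/4$, we can choose $0<c\le c_1$ with $cC_1<\nu-1/4$. For small $\eps$, \eqref{eq:boot} holds for $T=0$, and the right-hand side of \eqref{eq:final} is at most $\eps^{1/4}/2$ when $t\le c\log(1/\eps)$. By continuity, \eqref{eq:boot} and \eqref{eq:final} hold for every $T<T^\eps$ with $T\le c\log(1/\eps)$. The solution is thus bounded in $\Sigma$ for these times, which forces $T^\eps>c\log(1/\eps)$. Adding \eqref{eq:final} and \eqref{eq:close} gives \eqref{eq:main}, and Theorem~\ref{theo:main} is proved. \qed

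\begin{remark}
Estimate \eqref{eq:uint} was used only in \eqref{eq:gronwall}. If one uses $M(t)\lesssim\e^{Ct}$ instead, the bound \eqref{eq:final} becomes $C\eps^\nu\exp(C\e^{Ct})$, and the argument closes for $t\le c\log\log(1/\eps)$. So Sections~\ref{sec:vector}--\ref{sec:consistency} prove the theorem of \cite{CF} from the envelope estimate which is quoted there.
\end{remark}

\appendix
\section{About the growth of the envelope}\label{sec:app}

We prove Proposition~\ref{prop:u} by the usual argument for $L^2$-subcritical equations \cite{Tsutsumi,Ca}. The function $\Omega(t)=\l''(q(t))$ is smooth and bounded. Let $\Uc(t,s)$ be the unitary propagator of $-\frac12\d_y^2+\frac12\Omega(t)y^2$. It preserves $\Sch$, and for small $|t-s|>0$, Mehler's formula (see \cite[Section~3]{Ca}) shows that its kernel has modulus $|2\pi\mu(t)|^{-1/2}$, where
$$
\ddot\mu+\Omega\mu=0,\qquad\mu(s)=0,\quad\dot\mu(s)=1 .
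$$
Since $\Omega$ is bounded, there is $\eta>0$, independent of $s$, such that for $0<|t-s|\le\eta$ the formula applies and $|\mu(t)|\ge|t-s|/2$. Then
\begin{equation}\label{eq:disp}
\|\Uc(t,s)\|_{L^1\to L^\infty}\le|t-s|^{-1/2}.
\end{equation}

Fix $k\ge1$, and equip $\Sigma^k$ with the norm $\sum_{\alpha+\beta\le k}\|y^\alpha\d_y^\beta f\|_{L^2}$, which is equivalent to $\|f\|_{H^k}+\|y^kf\|_{L^2}$. The commutator of the Hamiltonian with one of these operators $y^\alpha\d_y^\beta$ is a linear combination of them, with bounded coefficients. So $\Uc(t,s)$ has norm at most $\e^{C|t-s|}$ on $\Sigma^k$. The product estimate in $H^k\cap L^\infty$ \cite[Appendix~A]{Tao} gives $\||f|^2f\|_{\Sigma^k}\lesssim\|f\|_{L^\infty}^2\|f\|_{\Sigma^k}$. By Picard iteration, \eqref{eq:u} has a unique maximal solution in $\Sigma^k$. Its $L^2$-norm is constant, and Duhamel's formula and Gronwall's lemma yield
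\begin{equation}\label{eq:tame}
\|u(t)\|_{\Sigma^k}\le\|a\|_{\Sigma^k}\exp\Big(Ct+C\int_0^t\|u(s)\|_{L^\infty}^2ds\Big).
\end{equation}

It remains to bound the integral. Let $J=[s,s+\tau]$ lie in the interval of existence, with $\tau\le\eta$, and let $\sigma\in J$. By \eqref{eq:disp} and Young's inequality, every test function $h$ satisfies
$$
\Big\|\int_J\Uc(\sigma,t)h(t)\,dt\Big\|_{L^2}^2
\le\iint_{J\times J}\frac{\|h(t)\|_{L^1}\|h(t')\|_{L^1}}{|t-t'|^{1/2}}\,dt\,dt'
\le4\sqrt\tau\,\|h\|_{L^2(J;L^1)}^2 .
$$
By duality, $\|\Uc(\cdot,\sigma)f\|_{L^2(J;L^\infty)}\le2\tau^{1/4}\|f\|_{L^2}$. We insert this into Duhamel's formula on $J$, and use Minkowski's inequality and $\||u|^2u\|_{L^2}\le\|a\|_{L^2}\|u\|_{L^\infty}^2$. For $X(\tau)=\|u\|_{L^2(J;L^\infty)}$, the result is
$$
X(\tau)\le2\tau^{1/4}\|a\|_{L^2}\big(1+|\Lambda|X(\tau)^2\big).
$$
Choose $0<\tau_0\le\eta$ such that $2\tau_0^{1/4}\|a\|_{L^2}(1+|\Lambda|)<1$. The function $X$ is continuous, vanishes at $0$, and cannot take the value $1$ for $\tau\le\tau_0$. So $X<1$ for such $\tau$, whatever $s$ is. Summing over consecutive intervals, we find $\int_0^t\|u(s)\|_{L^\infty}^2ds\le1+t/\tau_0$ as long as $u$ exists.

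By \eqref{eq:tame}, $u$ is global, and grows at most exponentially in every $\Sigma^k$. This proves \eqref{eq:uint}, and \eqref{eq:udecay} by Sobolev embedding. The equation itself shows that $u\in C^1(\R;\Sch)$. \qed

\begin{thebibliography}{99}

\bibitem{Ca}
R.~Carles, \emph{Nonlinear Schr\"odinger equation with time dependent potential}, Commun. Math. Sci. \textbf{9} (2011), 937--964. Numbering refers to arXiv:0910.4893.

\bibitem{CF}
R.~Carles and C.~Fermanian-Kammerer, \emph{A nonlinear adiabatic theorem for coherent states}, Nonlinearity \textbf{24} (2011), 2143--2164. Numbering refers to arXiv:1010.5977.

\bibitem{CFscalar}
R.~Carles and C.~Fermanian-Kammerer, \emph{Nonlinear coherent states and Ehrenfest time for Schr\"odinger equation}, Comm. Math. Phys. \textbf{301} (2011), 443--472.

\bibitem{CS}
R.~Carles and C.~Sparber, \emph{Nonlinear dynamics of semiclassical coherent states in periodic potentials}, arXiv:1110.6633, 2011.

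\bibitem{Fujiwara}
D.~Fujiwara, \emph{A construction of the fundamental solution for the Schr\"odinger equation}, J. Analyse Math. \textbf{35} (1979), 41--96.

\bibitem{Hag86}
G.~A. Hagedorn, \emph{High order corrections to the time-dependent Born--Oppenheimer approximation I: Smooth potentials}, Ann. of Math. \textbf{124} (1986), 571--590.

\bibitem{Hag94}
G.~A. Hagedorn, \emph{Molecular propagation through electron energy level crossings}, Mem. Amer. Math. Soc. \textbf{111} (1994), no.~536.

\bibitem{HJ}
G.~A. Hagedorn and A.~Joye, \emph{A time-dependent Born--Oppenheimer approximation with exponentially small error estimates}, Comm. Math. Phys. \textbf{223} (2001), 583--626.

\bibitem{Hari1}
L.~Hari, \emph{Coherent states for systems of $L^2$-supercritical nonlinear Schr\"odinger equations}, arXiv:1203.4249, 2012.

\bibitem{Hari2}
L.~Hari, \emph{Nonlinear propagation of coherent states through avoided energy level crossing}, arXiv:1401.7859, 2014.

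\bibitem{Kato}
T.~Kato, \emph{On the adiabatic theorem of quantum mechanics}, J. Phys. Soc. Japan \textbf{5} (1950), 435--439.

\bibitem{Tao}
T.~Tao, \emph{Nonlinear dispersive equations: local and global analysis}, CBMS Regional Conference Series in Mathematics, vol.~106, Amer. Math. Soc., Providence, RI, 2006.

\bibitem{Tsutsumi}
Y.~Tsutsumi, \emph{$L^2$-solutions for nonlinear Schr\"odinger equations and nonlinear groups}, Funkcial. Ekvac. \textbf{30} (1987), 115--125.

\bibitem{Yajima}
K.~Yajima, \emph{Schr\"odinger evolution equations with magnetic fields}, J. Analyse Math. \textbf{56} (1991), 29--76.

\end{thebibliography}

\end{document}
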